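\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\uvr}{\underline{\varrho}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vw}{\vc{w}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
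\newcommand{\cP}{\mathcal{P}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Step}[1]{\medskip\noindent\textbf{Step #1.}\ }

\begin{document}

\title{Variational principles cannot select shocks\\ for the complete Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that minimizing a functional of the state cannot single out the classical shock solutions of the multidimensional Euler system of a perfect gas among the admissible weak solutions, nor, a fortiori, among the dissipative measure-valued solutions. Under mild regularity and growth hypotheses, every functional, local or not, obeys the following alternative. Either it depends only on the total mass, momentum and energy, or there are a piecewise smooth solution with two planar shocks and an admissible weak solution with the same data on which the functional is strictly smaller at almost every small time. For the integral of a continuous density, the shocks may be arbitrarily weak and the gain is linear in time. The reason is that an arbitrarily small amount of hot, fast gas can carry a fixed amount of energy from one shock to the other.
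\end{abstract}

\section{Introduction}
\label{i}

Dafermos \cite{Daf} suggested that the physical solution of a system of conservation laws should be recognized by an extremal property: it produces entropy at the highest possible rate. DiPerna \cite{DiP} considered a related ordering for measure-valued solutions. The need for such a principle became acute after the work of De Lellis and Sz\'ekelyhidi \cite{DS1}, \cite{DS2}. In several space dimensions the entropy inequality does not determine the solution even for a planar shock, see Chiodaroli, De Lellis and Kreml \cite{CDK} for the isentropic gas and \cite{AKKMM}, \cite{KKMM} for the complete system. B\v rezina and Feireisl \cite{BF} introduced the \emph{dissipative measure-valued solutions} of the complete system, in which only the total energy is balanced, and proved that they agree with a smooth solution while the latter exists. Beyond that time, a unique solution can be selected by minimizing integral cost functionals, see Breit, Feireisl and Hofmanov\'a \cite{BFH}, Feireisl and Luk\'a\v cov\'a-Medvid'ov\'a \cite{FL}, and the survey \cite{Fei}.

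A basic test of a selection principle is whether it returns the classical solution with shocks when there is one. So far the candidates have been tested one at a time. For the isentropic gas, Chiodaroli and Kreml \cite{CK} and Markfelder \cite{Mar} found Riemann solutions that are not maximally dissipative. Gimperlein et al. \cite{GGKS1}, \cite{GGKS2} proposed to minimize the action instead, and Markfelder and Pellhammer \cite{MP1}, \cite{MP2} found Riemann solutions that fail this test as well; see also \cite{Gim}. For the complete system, Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM} exhibited a Riemann solution of the monatomic gas, with two strong shocks, that does not maximize the entropy production. These examples leave open the possibility that some other functional succeeds. We prove that it does not.

We study the \emph{complete Euler system} for the density $\vr$, the momentum $\vm = \vr \vu$ and the total energy $E$,
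\begin{align}
\partial_t \vr + \Div \vm &= 0, \label{i1}\\
\partial_t \vm + \Div (\vm \otimes \vu) + \Grad p &= 0, \label{i2}\\
\partial_t E + \Div \big[ (E + p) \vu \big] &= 0, \label{i3}\\
\partial_t \big(\vr Z(s)\big) + \Div \big(\vr Z(s) \vu \big) &\geq 0, \label{i4}
\end{align}
on the torus $\Omega = \R^d/\mathbb{Z}^d$, $d \geq 2$. The gas is perfect, with an arbitrary specific heat $c_v > 0$:
\[
E = \frac12 \vr |\vu|^2 + c_v p, \qquad s = c_v \log p - (c_v + 1) \log \vr .
\]
The phase space is the open convex cone $\cS = \{ W = (\vr, \vm, E) \mid \vr > 0,\ p > 0 \}$. We write $[\vr, \vu, p]$ for the state with given density, velocity and pressure, and $\Phi(W)$ for the flux in (\ref{i1}--\ref{i3}). A function on $\cS$ is called \emph{affine} if it is affine in $(\vr, \vm, E)$.

An \emph{admissible weak solution} with the datum $U_0$ is a measurable map $U$ from $(0,T) \times \Omega$ into a compact subset of $\cS$ such that
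\begin{equation} \label{i5}
\begin{split}
\int_0^T\!\! \int_\Omega \big[ U \partial_t \varphi + \Phi(U) \Grad \varphi \big] \dd x \dd t &= - \int_\Omega U_0 \varphi(0, \cdot) \dd x,\\
\int_0^T\!\! \int_\Omega \vr Z(s) \big[ \partial_t \varphi + \vu \cdot \Grad \varphi \big] \dd x \dd t &\leq - \int_\Omega \vr_0 Z(s_0) \varphi(0, \cdot) \dd x
\end{split}
\end{equation}
for all $0 \leq \varphi \in C^1_c([0,T) \times \Omega)$ and all continuous non-decreasing $Z$. This class is contained in the usual classes of weak and measure-valued solutions, so a competitor found in it is a competitor in all of them.

We say that a functional $\cF$ of the state \emph{rejects} a solution $\oU$ if there are $\tau > 0$ and an admissible weak solution $V$ with the same datum such that
\begin{equation} \label{i6}
\cF(V(t)) < \cF(\oU(t)) \quad \mbox{for a.a.}\ t \in (0, \tau).
\end{equation}
Then $\oU$ minimizes neither $\cF$ at small times nor any weighted time average of $\cF$ over a short initial interval. Our main result, Theorem \ref{Tmain}, reads as follows.
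\begin{quote}
\emph{A regular functional that rejects no classical two-shock solution is a function of the total mass, momentum and energy.}
\end{quote}
Such a functional has the same value on all admissible weak solutions with a given datum, so it selects nothing. Regularity (Definition \ref{Dreg}) is a differentiability and growth requirement. It is met by the entropy, the Lagrangian, the kinetic energy, the integrals of powers of the conserved variables, nonlinear combinations of these, and many nonlocal expressions. Neither convexity nor any symmetry is assumed.

The mechanism is specific to the complete system. The energy flux is cubic in the velocity, whereas the energy and the momentum flux are quadratic. A negligible amount of gas can therefore carry a prescribed energy flux. With its help we withdraw energy from one shock and deliver it to the other, in either direction. This places the classical solution in the \emph{interior} of a curve of strong limits of admissible weak solutions (Theorem \ref{Texch}). A functional minimized by the classical solution must be stationary along each such curve, and we solve the resulting functional equation.

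\begin{Remark}
The limits just mentioned violate the local energy balance (\ref{i3}) and conserve the total energy. Thus the replacement of (\ref{i3}) by its integrated form in \cite{BF} is unavoidable, even for a fixed datum and even if $(\vr, \vm, E)$ stay bounded and converge strongly.
\end{Remark}

Section \ref{M} contains the construction of the competitors. It builds on the piecewise constant subsolutions of Sz\'ekelyhidi \cite{Sze} and \cite{CDK}, and on the Baire category method of \cite{DS1}. Convex integration with a non-trivial energy flux was developed by Gebhard and Kolumb\'an \cite{GK} and Markfelder \cite{Mar}, and with two densities by Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS}. We need exact control of the distribution of the solution at almost every time, and give an independent proof. Section \ref{V} classifies the functionals, first the local and then the general ones. Section \ref{C} treats criteria with an infinite time horizon and discusses the scope of the result.

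\section{Measure-valued fans}
\label{M}

We fix a unit vector $\vn$ and write $\vu = u \vn + \vw$ with $\vw \perp \vn$, and $v = 1/\vr$. The vector $\vn$ is \emph{rational} if $\vn = k/|k|$ for some $k \in \mathbb{Z}^d$ with coprime entries. In that case $\Omega$ is foliated by the closed hyperplanes
\[
\Sigma_y = \{ x \in \Omega \mid k \cdot x = |k| y \ \mathrm{mod}\ 1 \} = \Sigma_0 + y \vn,
\]
which depend on $y \in \R$ with period $1/|k|$.

\subsection{Two-shock solutions}
\label{M1}

Let $W_L$, $W_R$ be two states with the same tangential velocity $\vw$ and with $u_L > u_R$. For $z = (u,p)$ such that $u_R < u < u_L$, $P_1 = p - p_L > 0$ and $P_2 = p - p_R > 0$, put
\begin{equation} \label{m1}
a = \frac{P_1}{u_L - u}, \quad b = \frac{P_2}{u - u_R}, \quad v_1 = v_L - \frac{P_1}{a^2}, \quad v_2 = v_R - \frac{P_2}{b^2}.
\end{equation}
If $v_1, v_2 > 0$, we define a function of the similarity variable $\xi$ by
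\[
W^z(\xi) = \begin{cases}
W_L, & \xi < u - a v_1 = u_L - a v_L,\\
[1/v_1, u \vn + \vw, p], & u - a v_1 < \xi < u,\\
[1/v_2, u \vn + \vw, p], & u < \xi < u + b v_2,\\
W_R, & \xi > u + b v_2 = u_R + b v_R.
\end{cases}
\]
By (\ref{m1}), the Rankine--Hugoniot conditions for mass and momentum hold at all three jumps. The mass fluxes through the outer ones are $a$ and $-b$.

To a function $G$ on $\cS$ we associate
\begin{equation} \label{m2}
\begin{split}
f(v,u,p) &= v\, G[1/v, u \vn + \vw, p], \\
J_f(z) &= a (f_1 - f_L) + b (f_2 - f_R),
\end{split}
\end{equation}
where $f_i = f(v_i, u, p)$, $f_L = f(v_L, u_L, p_L)$ and $f_R = f(v_R, u_R, p_R)$. Adding up the contributions of the four intervals gives
\begin{equation} \label{m3}
\int_\R \big[ G(W^z) - G(W^{z'}) \big] \dd \xi = J_f(z) - J_f(z').
\end{equation}

Let $h = c_v p v + u^2/2$. The Rankine--Hugoniot conditions for the energy are
\begin{equation} \label{m4}
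a (h_1 - h_L) = p_L u_L - p u, \qquad b (h_2 - h_R) = p u - p_R u_R,
\end{equation}
or equivalently
\begin{equation} \label{m5}
c_v a^2 v_1 = (c_v + 1) p_L + \tfrac12 P_1, \qquad c_v b^2 v_2 = (c_v + 1) p_R + \tfrac12 P_2 .
\end{equation}
They hold for at most one $z = z_0$, and we then call $\oW = W^{z_0}$ a \emph{two-shock wave}. It is the classical solution of the Riemann problem. It consists of two Lax shocks, across which the entropy strictly increases, and a contact discontinuity without slip, see \cite[Chapter 18]{Smo}. By (\ref{m1}) and (\ref{m5}), one may prescribe $u$, $p$, $\vw$, $v_1$, $v_2$ and small strengths $P_1, P_2 > 0$ freely. The end states are then determined.

We need the gradient of $J_f$ with respect to $z$, for fixed end states. From (\ref{m1}) we get $\nabla_z a = (a^2, a)/P_1$ and $\nabla_z v_1 = (2/a, 1/a^2)$. Hence $\nabla_z J_f = A_f + B_f$, where
\begin{equation} \label{m6}
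A_f = \left( \frac{a^2 (f_1 - f_L)}{P_1} + 2 \partial_v f + a\, \partial_u f,\ \ \frac{a (f_1 - f_L)}{P_1} + \frac{\partial_v f}{a} + a\, \partial_p f \right),
\end{equation}
with the derivatives taken at $(v_1, u, p)$, and $B_f$ is the gradient of $b(f_2 - f_R)$. At $z_0$, relations (\ref{m4}), (\ref{m5}) and the reflection $u \mapsto -u$ give
\begin{equation} \label{m7}
A_h = \big( (2 c_v + 1) p - P_1,\ K_1 - u \big), \qquad B_h = \big( P_2 - (2 c_v + 1) p,\ K_2 + u \big),
\end{equation}
where
\[
K_1 = \frac{(2 c_v + 2) p - (c_v + \frac32) P_1}{a} > 0, \qquad K_2 = \frac{(2 c_v + 2) p - (c_v + \frac32) P_2}{b} > 0 .
\]

Let $\Gamma$ be the set of all $z$ for which $W^z$ is defined and
\begin{equation} \label{m8}
J_h(z) = p_L u_L - p_R u_R, \qquad \partial_p J_h(z) > 0, \qquad s_1 > s_L, \qquad s_2 > s_R .
\end{equation}
The equation is the sum of the two conditions (\ref{m4}), and says that $W^z$ has the correct total energy. By (\ref{m7}), $\Gamma$ is a smooth curve passing through $z_0$. We call $W^z$, $z \in \Gamma$, an \emph{exchange wave}.

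\begin{Definition} \label{Dtwo} \textbf{[Two-shock solution]}
An admissible weak solution $\oU$ in $(0,T) \times \Omega$ is a \emph{two-shock solution} if there are a two-shock wave $\oW$ with a rational direction, $y_0 \in \R$ and $0 < \delta < 1/(2|k|)$ such that
\[
\oU(t,x) = \oW \left( \frac{y - y_0}{t} \right) \quad \mbox{for}\ x \in \Sigma_y,\ |y - y_0| < \delta,
\]
and $\oU$ is smooth for $0 \leq t \leq T$ at distance greater than $\delta/2$ from $\Sigma_{y_0}$.
\end{Definition}

Any two-shock wave with a rational direction can be inserted into any smooth $U : \Omega \to \cS$ at any $\Sigma_{y_0}$. For small $\delta$, let
\begin{equation} \label{m9}
U^\delta = \begin{cases} W_L & \mbox{for}\ -2 \delta < y - y_0 < 0,\\ W_R & \mbox{for}\ 0 < y - y_0 < 2 \delta,\\ U & \mbox{at distance greater than}\ 3 \delta \ \mbox{from}\ \Sigma_{y_0}, \end{cases}
\end{equation}
with a smooth convex interpolation in between. Smooth out the jump within $|y - y_0| < \delta/4$ and solve the Euler system classically for a short time, see \cite{BS}. By finite speed of propagation, the solution equals $W_L$ or $W_R$ where $\delta/2 \leq |y - y_0| \leq \delta$. Replacing it by $\oW$ in $|y - y_0| < \delta$, we obtain a two-shock solution with the datum $U^\delta$.

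\subsection{Mixtures}

\begin{Definition} \textbf{[Mixture]}
A \emph{mixture} is a probability measure $\nu = \sum_{j=1}^N \lambda_j \delta_{[\vr_j, \vu_j, p]}$, with $\lambda_j > 0$ and distinct atoms of a common pressure, that has the following property. For each density occurring in $\nu$, the only polynomial of degree at most three that vanishes at the velocities of all atoms with this density is zero.
\end{Definition}

\begin{Lemma} \label{Lmix}
Let $\nu$ be a mixture and $Q = I \times Q' \subset \R \times \R^d$ an open cube. There is a measurable map $V : Q \to \operatorname{supp} \nu$ such that, for a.a. $t \in I$,
\begin{equation} \label{m10}
\int_{Q'} G(V(t,x)) \dd x = |Q'| \av{\nu; G} \quad \mbox{for every function}\ G,
\end{equation}
and
\begin{equation} \label{m11}
\int_Q \Big[ \big(\eta(V) - \av{\nu; \eta}\big) \partial_t \varphi + \big(\Phi_\eta(V) - \av{\nu; \Phi_\eta}\big) \cdot \Grad \varphi \Big] \dd x \dd t = 0
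\end{equation}
for all $\varphi \in C^1(\overline{Q})$. Here $(\eta, \Phi_\eta)$ is any of the pairs of density and flux in (\ref{i1}--\ref{i4}).
\end{Lemma}

\begin{proof}
We construct the indicator functions $\chi_j$ of the sets where $V = [\vr_j, \vu_j, p]$. Put $D_j = \partial_t + \vu_j \cdot \Grad$, and let $I_1, \dots, I_m$ be the classes of indices with equal density. Consider the following linear system for $\omega = \chi - \lambda$:
\begin{equation} \label{m12}
\sum_j \omega_j = 0, \quad \sum_{j \in I_\alpha} D_j \omega_j = 0 \ \ (\alpha \leq m), \quad \sum_j \vr_j \vu_j D_j \omega_j = 0, \quad \sum_j \vr_j |\vu_j|^2 D_j \omega_j = 0 .
\end{equation}
Let $X_0$ be the set of all $\chi = \lambda + \omega$ with positive components such that $\omega \in C^\infty_c(Q; \R^N)$ solves (\ref{m12}) and has zero spatial mean at every time. Let $X$ be the closure of $X_0$ in the weak topology of $L^2(Q)$. It is a non-empty compact metrizable space.

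It suffices to find $\chi \in X$ with $\max_j \chi_j = 1$ a.e. Indeed, the condition on the means then yields (\ref{m10}). Moreover, $\chi - \lambda$ extended by zero solves (\ref{m12}) in $\R^{1+d}$. This implies (\ref{m11}), because $p$ is constant and $\vr Z(s)$ is constant on each class $I_\alpha$. For the energy, for instance, the relevant expression is $\sum_j (\frac12 \vr_j |\vu_j|^2 + (c_v + 1) p) D_j \omega_j - p\, \partial_t \sum_j \omega_j$.

\Step{1} Let $\mathbb{L}(\zeta)$, $\zeta = (\zeta_0, \zeta')$, be the matrix obtained from (\ref{m12}) by replacing $D_j$ with $\zeta_0 + \vu_j \cdot \zeta'$. It has one constant row and $\ell = m + d + 1$ rows linear in $\zeta$. We claim that the rows are independent when $\zeta' \neq 0$. A linear relation among them means that, for each $\alpha$, the polynomial
\[
\vu \mapsto c + (\zeta_0 + \vu \cdot \zeta') \big( c_\alpha + \vr_{(\alpha)} (\vc{c}' \cdot \vu + c'' |\vu|^2) \big)
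\]
vanishes at $\vu_j$ for $j \in I_\alpha$, where $\vr_{(\alpha)}$ is the density of the class. It therefore vanishes identically. Its restriction to the hyperplane $\zeta_0 + \vu \cdot \zeta' = 0$ gives $c = 0$, and then the other coefficients vanish too.

As in Rai\c t\u a \cite{Rai}, we clear denominators in the projection onto the kernel and set
\[
\mathbb{P}(\zeta) = |\zeta'|^2 \Big( \det (\mathbb{L} \mathbb{L}^T)\, \mathbb{I} - \mathbb{L}^T \operatorname{adj} (\mathbb{L} \mathbb{L}^T)\, \mathbb{L} \Big).
\]
This is a homogeneous polynomial of degree $2 \ell + 2$, and $\mathbb{L} \mathbb{P} \equiv 0$. Given $i \neq j$, use $d \geq 2$ to choose $\zeta$ with $|\zeta'| = 1$, $\zeta' \perp \vu_i - \vu_j$ and $\zeta_0 = - \vu_i \cdot \zeta'$. Then $\mathbb{L}(\zeta)(e_i - e_j) = 0$, so $\mathbb{P}(\zeta)(e_i - e_j)$ is a positive multiple of $e_i - e_j$. For $\phi \in C^\infty_c(Q)$ and a suitable constant $C$, we thus have
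\begin{equation} \label{m13}
\begin{split}
\omega^\kappa &= C \kappa^{-2\ell - 2}\, \mathbb{P}(\partial_t, \Grad) \big[ \phi \cos (\kappa \zeta \cdot (t,x)) (e_i - e_j) \big] \\
&= \phi \cos (\kappa \zeta \cdot (t,x)) (e_i - e_j) + O(1/\kappa)
\end{split}
\end{equation}
uniformly as $\kappa \to \infty$. The function $\omega^\kappa$ solves (\ref{m12}). It has zero spatial means because $\mathbb{P}$ contains the factor $|\zeta'|^2$.

\Step{2} Let $\chi \in X_0$. Divide $Q$ into cubes so small that each component of $\chi$ varies at most by a factor of two on each of them. On one such cube $\widetilde Q$, let $\chi_i$ and $\chi_j$ be the largest and second largest components at the centre, and let $4 \beta$ be the value of $\chi_j$ there. Then $\chi_i, \chi_j \geq 2 \beta$ and $1 - \max_l \chi_l \leq 8 N \beta$ on $\widetilde Q$. Add to $\chi$ the wave (\ref{m13}) with $\phi \in C^\infty_c(\widetilde Q)$, $0 \leq \phi \leq \beta$ and $\int \phi^2 \geq \beta^2 |\widetilde Q|/2$. Doing so on every cube, we obtain, for large $\kappa$, elements $\chi^\kappa \in X_0$ such that $\chi^\kappa \to \chi$ weakly and
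\begin{equation} \label{m14}
\liminf_{\kappa \to \infty} \| \chi^\kappa - \chi \|^2_{L^2} \geq \frac{1}{128 N^2} \int_Q \big(1 - \max_l \chi_l \big)^2 \dd x \dd t .
\end{equation}

\Step{3} The identity map from $X$ to $L^2(Q)$ with its norm topology is a pointwise limit of continuous maps, namely of mollifications. By Baire's theorem it has a point of continuity $\chi$. Approximate $\chi$ weakly by elements of $X_0$, and perturb these as in Step 2 with $\kappa$ so large that the new sequence also converges weakly to $\chi$. Both sequences then converge strongly, and (\ref{m14}) gives $\max_l \chi_l = 1$ a.e.
\end{proof}

\subsection{Fans and their realization}

\begin{Definition} \textbf{[Fan]}
Let $\oW$ be a two-shock wave. A \emph{fan} over $\oW$ is a family of measures $\nu_\xi$, $\xi \in \R$, equal to $\delta_{W_L}$, $\nu_1$, $\nu_2$, $\delta_{W_R}$ on four consecutive intervals, where $\nu_1$, $\nu_2$ are mixtures and, at each of the three jumps $\xi = \sigma$,
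\begin{equation} \label{m15}
\big[ \av{\nu_\xi; \Phi(W) \vn - \sigma W} \big]_{\xi = \sigma -}^{\xi = \sigma +} = 0, \qquad
\big[ \av{\nu_\xi; \vr Z(s) (u - \sigma)} \big]_{\xi = \sigma -}^{\xi = \sigma +} \geq 0
\end{equation}
for all non-decreasing $Z$. For a function $G$ on $\cS$ we set
\[
\cJ_\nu(G) = \int_\R \av{\nu_\xi - \delta_{\oW(\xi)}; G} \dd \xi .
\]
\end{Definition}

Two-shock waves, exchange waves and fans are preserved by the symmetries
\begin{equation} \label{m16}
[\vr, \vu, p] \mapsto [\alpha \vr, \beta \mathbb{O} \vu + \vc{c}, \alpha \beta^2 p], \qquad \xi \mapsto \beta \xi + \vc{c} \cdot \vn,
\end{equation}
where $\alpha, \beta > 0$, $\vc{c} \in \R^d$, and $\mathbb{O}$ is orthogonal with $\mathbb{O} \vn = \vn$.

The functions $\Delta(\xi) = \langle \nu_\xi - \delta_{\oW(\xi)}; W \rangle$ and $\Delta^\Phi(\xi) = \langle \nu_\xi - \delta_{\oW(\xi)}; \Phi(W) \vn \rangle$ have compact support. By (\ref{m15}) they satisfy $\xi \Delta' = (\Delta^\Phi)'$ in the sense of distributions. Testing with $1$, $\xi$, $\xi^2$ we get
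\begin{equation} \label{m17}
\int \Delta \dd \xi = 0, \qquad \int \xi \Delta \dd \xi = \frac12 \int \Delta^\Phi \dd \xi, \qquad \int \xi^2 \Delta \dd \xi = \frac23 \int \xi \Delta^\Phi \dd \xi .
\end{equation}
In particular, $\cJ_\nu$ vanishes on affine functions.

\begin{Proposition} \label{Preal}
Let $\oU$ be a two-shock solution with the wave $\oW$ at $\Sigma_{y_0}$, and let $\nu$ be a fan over $\oW$. There are $\tau > 0$ and an admissible weak solution $V$ in $(0, \tau) \times \Omega$, with the same datum, having the following property. For all $t \in (0, \tau)$ outside a fixed null set, $V(t) = \oU(t)$ except on a set of measure $O(t)$, and for every $G = G(x,W)$ that is Lipschitz in $x$,
\begin{equation} \label{m18}
\begin{split}
\int_\Omega \big[ G(x, V(t)) &- G(x, \oU(t)) \big] \dd x \\
&= t \int_\R \int_{\Sigma_{y_0 + t \xi}} \av{\nu_\xi - \delta_{\oW(\xi)}; G(x, \cdot)} \dd S \dd \xi + O\big(t^4 \operatorname{Lip}_x G\big).
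\end{split}
\end{equation}
Here $\operatorname{Lip}_x G$ is the largest Lipschitz constant of $G(\cdot, W)$ over the atoms $W$ of $\nu_1$ and $\nu_2$.
\end{Proposition}

\begin{proof}
Choose $\tau$ so small that the jumps of $\nu_{(y - y_0)/t}$ stay in $|y - y_0| < \delta/2$ for $t < \tau$. Let $Y_{t,x} = \nu_{(y - y_0)/t}$ in the slab $|y - y_0| < \delta$, and $Y_{t,x} = \delta_{\oU(t,x)}$ elsewhere. By (\ref{m15}), the relations (\ref{i5}) hold with the datum of $\oU$ when every function of $U$ is replaced by its average with respect to $Y_{t,x}$.

Decompose each of the two open wedges $\{ Y = \nu_i \}$ into countably many dyadic cubes with disjoint interiors, in such a way that a cube meeting the time level $t$ has side at most $t^3$. Define $V$ on each cube by Lemma \ref{Lmix}, and outside the wedges by $Y = \delta_V$. Summing (\ref{m11}) over the cubes shows that $V$ satisfies (\ref{i5}). The wedges have sections of measure $O(t)$. Freezing $x$ in each cube and using (\ref{m10}) we obtain (\ref{m18}).
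\end{proof}

\subsection{Construction of fans}
\label{M4}

Fix a two-shock wave and a point $z = (u,p) \in \Gamma$. We construct fans near $W^z$ with a prescribed small Reynolds stress.

\Step{1} Let $\mathbb{S}$ be a small positive definite symmetric matrix. Write $\mathbb{S} \vn = S_n \vn + \vc{r}$ with $\vc{r} \perp \vn$. By (\ref{m8}) and the implicit function theorem, there is $\Pi = \Pi(\mathbb{S})$, tending to $p$ as $\mathbb{S} \to 0$, such that
\begin{equation} \label{m19}
J_h(u, \Pi) + (a v_1 + b v_2) \left( \tfrac12 \tr \mathbb{S} - c_v S_n \right) + \frac{|\vc{r}|^2}{2} \left( \frac1a + \frac1b \right) = p_L u_L - p_R u_R .
\end{equation}
Here and until the end of this construction, $a$, $b$, $v_1$, $v_2$ are given by (\ref{m1}) at the point $(u, \Pi)$. Put
\[
\vu_1 = u \vn + \vw - \frac{\vc{r}}{a}, \qquad \vu_2 = u \vn + \vw + \frac{\vc{r}}{b}, \qquad p' = \Pi - S_n, \qquad \vc{T} = \Pi \vn + \vc{r},
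\]
\[
H_i = \tfrac12 |\vu_i|^2 + v_i \left( c_v p' + \tfrac12 \tr \mathbb{S} \right), \qquad H_L = v_L E_L, \qquad H_R = v_R E_R .
\]
Then
\begin{equation} \label{m20}
a (\vu_1 - \vu_L) + \vc{T} = p_L \vn, \qquad - b (\vu_2 - \vu_R) + \vc{T} = p_R \vn .
\end{equation}
Define the numbers $q_1$, $q_2$ by
\begin{equation} \label{m21}
a (H_1 - H_L) + \vc{T} \cdot \vu_1 + q_1 = p_L u_L, \qquad - b (H_2 - H_R) + \vc{T} \cdot \vu_2 + q_2 = p_R u_R .
\end{equation}
The left-hand side of (\ref{m19}) equals $a (H_1 - H_L) + b (H_2 - H_R)$. Therefore
\begin{equation} \label{m22}
\vc{T} \cdot \vu_1 + q_1 = \vc{T} \cdot \vu_2 + q_2 .
\end{equation}

\Step{2} We now build mixtures with the stress $\mathbb{S}$ and the additional energy fluxes $q_i$. Choose a speed $M$ and densities $\uvr_i \in (0, 1/v_i]$, and put
\begin{equation} \label{m23}
\phi_i = \frac{8 |q_i|}{3 \uvr_i M^3}, \qquad \vr_i' = \frac{1/v_i - 3 \phi_i \uvr_i}{1 - 3 \phi_i}, \qquad \vc{X}_i = (\operatorname{sgn} q_i) M \vn .
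\end{equation}
We take $M$ and $\uvr_i M^3$ large, depending on $\mathbb{S}$. Then $\phi_i$ is small and $\vr_i'$ is close to $1/v_i$. Let $(\vr, \vc{X})$ be a random variable with the values
\[
(\vr_i', 0), \quad (\uvr_i, \vc{X}_i), \quad (\uvr_i, - \tfrac12 \vc{X}_i) \qquad \mbox{with probabilities} \qquad 1 - 3 \phi_i, \quad \phi_i, \quad 2 \phi_i .
\]
The last two values are the \emph{carriers}. Conditionally on each value of the density, $\vc{X}$ has mean zero. Moreover
\[
\av{\vr} = \frac{1}{v_i}, \qquad \av{\vr \vc{X} \otimes \vc{X}} = \frac{4 |q_i|}{M} \vn \otimes \vn, \qquad \av{\tfrac12 \vr |\vc{X}|^2 \vc{X} \cdot \vn} = q_i .
\]
Let $\vc{X}'$ be independent of $(\vr, \vc{X})$ and uniformly distributed on $\mathbb{A}_i \{ -2, -1, 0, 1, 2 \}^d$, where $\mathbb{A}_i$ is the positive definite matrix with
\[
2 \mathbb{A}_i^2 = v_i \left( \mathbb{S} - \frac{4 |q_i|}{M} \vn \otimes \vn \right).
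\]
Let $\nu_i$ be the law of $[\vr, \vu_i + \vc{X} + \vc{X}', p']$. No non-zero polynomial of degree at most three vanishes on $\{ -2, \dots, 2 \}^d$, so $\nu_i$ is a mixture. Since $\vc{X}'$ is symmetric with covariance $2 \mathbb{A}_i^2$, we get
\begin{equation} \label{m24}
\begin{split}
\av{\nu_i; \vr (\vu - \vu_i) \otimes (\vu - \vu_i)} &= \mathbb{S}, \qquad \av{\nu_i; W} = \frac{1}{v_i} (1, \vu_i, H_i), \\
\av{\nu_i; \Phi(W) \vn} &= u \av{\nu_i; W} + (0, \vc{T}, \vc{T} \cdot \vu_i + q_i).
\end{split}
\end{equation}

\Step{3} Place $\nu_1$ on the interval $(u - a v_1, u)$ and $\nu_2$ on $(u, u + b v_2)$. By (\ref{m24}), the equalities in (\ref{m15}) are exactly (\ref{m1}) and (\ref{m20}--\ref{m22}).

It remains to check the entropy inequalities. The gas of each density has the mean normal velocity $u$. Hence the entropy flux through the middle jump vanishes on both sides. At the left jump, the quantity to be examined is
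\[
a \Big( v_1 \av{\nu_1; \vr Z(s)} - Z(s_L) \Big).
\]
It is non-negative if all atoms of $\nu_1$ have entropy at least $s_L$. This is true for the density $\vr_1'$ by (\ref{m8}) and continuity. It is true for the carriers because $\uvr_1 \leq \vr_1'$ and the entropy decreases with the density at fixed pressure. The right jump is treated in the same way.

We have thus obtained a fan. If $\uvr_i = 1/v_i$, then each $\nu_i$ has a single density, and we call the fan \emph{simple}.

\subsection{Exchange of energy between the shocks}

\begin{Definition} \label{Dgrowth}
A continuous function $G$ on $\cS$ has \emph{moderate growth} if there are positive sequences $r_j \to 0$ and $M_j$ with $r_j M_j^3 \to \infty$ such that, for every compact $I \subset (0, \infty)$,
\[
\sup \big\{ |G[r_j, \vu, p]| \ \big| \ |\vu| \leq M_j,\ p \in I \big\} = o(r_j M_j^3).
\]
\end{Definition}

\begin{Remark} \label{Rgrowth}
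The condition asks only that $G$ be smaller than the kinetic energy flux along one sequence. It holds, with $r_j = M_j^{-2}$, whenever $G$ is bounded on the bounded subsets of $\cS$ on which $p$ stays away from zero. This covers every $G$ dominated by $1 + \vr + E + \vr |s|$, and every continuous function of $(\vr, \vm, E, \vr s) \in \R^{d+3}$, however fast it grows. It also holds if $G = o(|\vu|^3)$ as $|\vu| \to \infty$, locally uniformly in $(\vr, p)$, whatever the behaviour of $G$ near the vacuum. In that case take $r_j = 1/j$ and $M_j$ sufficiently large.
\end{Remark}

Let $G$ have moderate growth. In the construction above take $\mathbb{S} = \varepsilon \mathbb{I}$, $\uvr_1 = \uvr_2 = r_j$ and $M = M_j/2$. For large $j$ the carriers have speed at most $M_j$, and by (\ref{m23}) their weight is $O(1/(r_j M_j^3))$. Their contribution to $\av{\nu_i; G}$ therefore tends to zero as $j \to \infty$. If we then let $\varepsilon \to 0$, the remaining atoms and the positions of the jumps converge to those of $W^z$. In view of (\ref{m3}), this proves:

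\begin{Lemma} \label{Llim}
If $G$ has moderate growth and $z \in \Gamma$, there are fans $\nu^l$ over $W^{z_0}$ such that $\cJ_{\nu^l}(G) \to J_f(z) - J_f(z_0)$.
\end{Lemma}

With $r_j = M_j^{-2}$, the variables $(\vr, \vm, E)$ of the carriers remain bounded. We realize these fans by Proposition \ref{Preal}, on a common time interval since their jumps converge, and use (\ref{m10}). The outcome is the following statement.

\begin{Theorem} \textbf{[Exchange of energy]} \label{Texch}
Let $\oU$ be a two-shock solution with the wave $W^{z_0}$, and let $z \in \Gamma$, $z \neq z_0$. Let $U^z$ be obtained from $\oU$, on a short interval $(0, \tau)$, by replacing $W^{z_0}$ with $W^z$. Then there are admissible weak solutions $V_l$, all with the datum of $\oU$, such that
\[
\sup_l \| V_l \|_{L^\infty} < \infty, \qquad V_l \to U^z \ \mbox{in}\ L^\infty(0, \tau; L^q(\Omega)) \ \mbox{for all}\ q < \infty .
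\]
The limit satisfies (\ref{i1}), (\ref{i2}), (\ref{i4}) and conserves the total energy, but it violates (\ref{i3}) at both shocks.
\end{Theorem}

\section{Variational selection}
\label{V}

\subsection{Local functionals}
\label{V1}

Let $\cO = \{ [\vr, \vu, p] \mid \vr \in I,\ \vu \in B,\ p \in I' \}$, where $I, I' \subset (0, \infty)$ are open intervals and $B$ is an open ball or $\R^d$. Let $G$ be a continuous function of moderate growth. We fix $\vn$ and suppose that
\begin{equation} \label{v1}
\cJ_\nu(G) \geq 0 \ \mbox{for every fan over a two-shock wave with direction}\ \vn \ \mbox{and values in}\ \cO .
\end{equation}
Our aim is to deduce that, in $\cO$,
\begin{equation} \label{v2}
G = c_0(\vw) + c_1(\vw) \vr + c_2(\vw) \vr u + c_3(\vw) \left( \tfrac12 \vr u^2 + c_v p \right).
\end{equation}
We fix $\vw$. In terms of the function $f$ from (\ref{m2}), we have to show that $f$ belongs to the span of $1$, $v$, $u$, $h$ on the corresponding box of values $(v,u,p)$.

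\Step{1} By (\ref{v1}) and Lemma \ref{Llim},
\begin{equation} \label{v3}
J_f(z) \geq J_f(z_0) \quad \mbox{for all}\ z \in \Gamma
\end{equation}
and for every two-shock wave with values in the box. The maps $(\vr, u, p) \mapsto (\alpha \vr, \beta u + c, \alpha \beta^2 p)$ form a Lie group that acts simply transitively on the states with the given $\vw$, and preserves two-shock and exchange waves. We average the compositions of $G$ with these maps against a smooth probability density supported near the identity. The result is smooth and, by (\ref{m3}), it satisfies (\ref{v3}) on a slightly smaller box. These averages converge to $G$ locally uniformly, and the space in (\ref{v2}) has finite dimension for fixed $\vw$. We may therefore assume that $f$ is smooth, and work on a relatively compact sub-box.

Since $z_0$ is an interior point of the curve $\Gamma$, (\ref{v3}) yields a multiplier $\mu$ such that
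\begin{equation} \label{v4}
A_f + B_f = \mu\, (A_h + B_h) = \mu\, (P_2 - P_1,\ K_1 + K_2).
\end{equation}

\Step{2} Fix $z_0 = (u,p)$. The parameters $v_1$, $v_2$ and the small strengths $P_1$, $P_2$ vary independently. The quantities $A_f = (A_f^1, A_f^2)$ and $K_1$ depend only on $(v_1, P_1)$, while $B_f = (B_f^1, B_f^2)$ and $K_2$ depend only on $(v_2, P_2)$. We claim that $\mu$ depends on none of these parameters.

For $P_1 = P_2 = P$, the first component of (\ref{v4}) reads $A^1_f(v_1, P) + B^1_f(v_2, P) = 0$. Hence $A^1_f$ and $B^1_f$ do not depend on $v_1$ and $v_2$. For $P_1 \neq P_2$, the same component then shows that $\mu = \mu(P_1, P_2)$. Differentiating the second component in $v_1$ we get $\partial_{v_1} A^2_f = \mu\, \partial_{v_1} K_1$. By (\ref{m5}), $K_1$ is a positive multiple of $\sqrt{v_1}$, so $\mu$ is independent of $P_2$. By symmetry it is independent of $P_1$. This proves the claim, and we write $\mu = \mu(u,p)$.

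\Step{3} Keep $(u,p)$ fixed and let $\widetilde f = f - \mu h$ with this constant $\mu$. Then $A_{\widetilde f}(v_1, P_1) = - B_{\widetilde f}(v_2, P_2)$, so $A_{\widetilde f} = (k_1, k_2)$ is independent of $(v_1, P_1)$. From now on we write $(v, P)$ for $(v_1, P_1)$. By (\ref{m6}),
\[
\partial_v \widetilde f + a\, \partial_u \widetilde f - a^2 \partial_p \widetilde f = k_1 - a k_2 \quad \mbox{at}\ (v,u,p).
\]
As $P$ varies with $v$ fixed, $a$ runs through an interval, see (\ref{m5}). Comparing coefficients, we find
\begin{equation} \label{v5}
\partial_v \widetilde f = k_1, \qquad \partial_u \widetilde f = - k_2, \qquad \partial_p \widetilde f = 0 \quad \mbox{at}\ (v,u,p).
\end{equation}
Thus, throughout the box, $\partial_v f$ and $\partial_u f$ do not depend on $v$, and $\partial_p f = c_v \mu(u,p) v$. It follows that
\[
f = \alpha(p) v + \beta(u), \qquad \mu = \alpha'(p)/c_v
\]
for some smooth functions $\alpha$ and $\beta$.

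\Step{4} By (\ref{v5}), the relation $A^1_{\widetilde f} = k_1$ takes the form
\[
\frac{a^2}{P} \big(\widetilde f_1 - \widetilde f_L \big) + \partial_v \widetilde f + a\, \partial_u \widetilde f = 0 .
\]
We insert $v_L = v + P/a^2$, $p_L = p - P$ and $u_L = u + \theta$, where $\theta = P/a$. By (\ref{m5}) we have $c_v(a^2 v + P) = (c_v + 1) p - P/2$, and the relation becomes
\begin{equation} \label{v6}
\frac{(c_v + 1) p - P/2}{c_v} \cdot \frac{\alpha(p - P) - \alpha(p) + P \alpha'(p)}{P^2} + \frac{\beta(u + \theta) - \beta(u) - \theta \beta'(u)}{\theta^2} = \frac{\alpha'(p)}{2 c_v}.
\end{equation}
Varying $v$ changes $\theta$ and nothing else. Hence the last quotient on the left is locally constant in $\theta$ for small $\theta > 0$, and so it equals $\beta''(u)/2$. By (\ref{v6}), $\beta''$ is constant. Subtracting a multiple of $h$ from $f$, which preserves (\ref{v4}), we may assume $\beta'' = 0$. With $\kappa = 1/(2 c_v + 2)$, equation (\ref{v6}) is now
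\[
\frac{\alpha(p - P) - \alpha(p) + P \alpha'(p)}{P^2} = \frac{\kappa\, \alpha'(p)}{p - \kappa P}.
\]
Expansion in powers of $P$ gives
\[
\frac{\alpha''}{2} = \frac{\kappa \alpha'}{p}, \qquad - \frac{\alpha'''}{6} = \frac{\kappa^2 \alpha'}{p^2}, \qquad \frac{\alpha''''}{24} = \frac{\kappa^3 \alpha'}{p^3}.
\]
The first equation yields $\alpha' = C p^{2 \kappa}$. Suppose $C \neq 0$. The second equation then requires $1 - 2 \kappa = 3 \kappa$, that is, $\kappa = 1/5$. The third requires $(1 - 2 \kappa)(1 - \kappa) = 6 \kappa^2$, which is false for $\kappa = 1/5$. Hence $\alpha$ is constant and $\beta$ is affine. This proves (\ref{v2}).

\Step{5} Suppose finally that (\ref{v1}) holds for every rational $\vn$. By (\ref{v2}),
\[
G = g_0(\vu) + g_1(\vu) \vr + g_2(\vu) E \quad \mbox{in}\ \cO,
\]
with uniquely determined continuous coefficients. On every segment with a rational direction, $g_0$ and $g_2$ are constant and $g_1$ is affine. By continuity the same holds on all segments. Consequently,
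\begin{equation} \label{v7}
\mbox{if (\ref{v1}) holds for all rational}\ \vn, \ \mbox{then}\ G \ \mbox{is affine in}\ \cO .
\end{equation}

If $G$ is not affine in $\cO$, we therefore find a fan with $\cJ_\nu(G) < 0$. We insert its two-shock wave into a constant state by (\ref{m9}) and apply Proposition \ref{Preal}. The error term vanishes because $G$ is independent of $x$. This settles the local case.

\begin{Theorem} \textbf{[Local functionals]} \label{Tloc}
Let $G$ be a continuous function of moderate growth that is not affine in the box $\cO$. Then there are a two-shock solution $\oU$ whose wave takes values in $\cO$, an admissible weak solution $V$ with the same datum, and $c, \tau > 0$ such that
\[
\int_\Omega G(V(t)) \dd x = \int_\Omega G(\oU(t)) \dd x - c\, t \quad \mbox{for a.a.}\ t \in (0, \tau).
\]
\end{Theorem}

A function that is not affine in $\cS$ fails to be affine in arbitrarily small boxes. The shocks can therefore be taken arbitrarily weak.

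\subsection{General functionals}
\label{V2}

Let $\cX$ be the set of measurable maps $U : \Omega \to \cS$ whose essential range is a compact subset of $\cS$. We say that $U_l \to U$ in $\cX$ if $U_l \to U$ in $L^1(\Omega)$ and all the ranges lie in one compact subset of $\cS$. The set $\cX$ is convex, and smooth maps are dense in it by mollification.

\begin{Definition} \label{Dreg} \textbf{[Regular functional]}
A functional $\cF : \cX \to \R$ is \emph{regular} if for each $U \in \cX$ there is a function $G_U = G_U(x, W)$ with the following properties.
\begin{itemize}
\item As $V \to U$ in $\cX$,
\begin{equation} \label{v8}
\cF(V) - \cF(U) = \int_\Omega \big[ G_U(x, V(x)) - G_U(x, U(x)) \big] \dd x + o\big( \| V - U \|_{L^1} \big).
\end{equation}
\item $G_U$, $\Grad G_U$ and $\nabla^2_x G_U$ are continuous on $\Omega \times \cS$. They depend continuously on $U \in \cX$, locally uniformly on $\Omega \times \cS$.
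\item The function $\max_x |G_U(x, \cdot)|$ has moderate growth.
\end{itemize}
\end{Definition}

\begin{Remark}
The integral of any continuous $G(W)$ of moderate growth is regular. So is
\[
\cF(U) = g \left( \int_\Omega G_1(x, U) \dd x, \dots, \int_\Omega G_l(x, U) \dd x \right),
\]
where $g \in C^1$ and the functions $G_i \in C^2(\Omega \times \cS)$ are bounded on bounded sets. Further examples are the integrals of smooth bounded pair interactions $G(x, x', U(x), U(x'))$, and the squared distance to a given state in $W^{-\ell, 2}(\Omega)$ with $\ell > 1 + d/2$.
\end{Remark}

For the rest of this section, $\cF$ is a regular functional that rejects no two-shock solution. We expand $\cF(V(t)) - \cF(\oU(t))$ for small $t$. The order $t$ detects the nonlinear dependence of $G_U$ on $W$. The orders $t^2$ and $t^3$ detect its dependence on $x$.

The setting is always the same. We take a smooth $U \in \cX$, a rational $\vn$, a number $y$ and a fan $\nu$ with direction $\vn$. We insert the underlying two-shock wave at $\Sigma_y$ by (\ref{m9}), so that $U^\delta \to U$ in $\cX$ as $\delta \to 0$. We let $\oU$ be the two-shock solution with the datum $U^\delta$, and $V$ the solution from Proposition \ref{Preal}. Both $\oU(t)$ and $V(t)$ tend to $U^\delta$ in $\cX$ as $t \to 0$, at an $L^1$ distance $O(t)$.

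\subsubsection{First order}

\Step{1} By (\ref{v8}) and (\ref{m18}),
\[
\cF(V(t)) - \cF(\oU(t)) = t \int_{\Sigma_y} \cJ_\nu \big( G_{U^\delta}(x, \cdot) \big) \dd S + o(t).
\]
The integral is non-negative, since otherwise (\ref{i6}) would hold. Letting $\delta \to 0$ we obtain
\begin{equation} \label{v9}
\int_{\Sigma_y} \cJ_\nu \big( G_U(x, \cdot) \big) \dd S \geq 0 \quad \mbox{for all}\ y .
\end{equation}
Integration in $y$ shows that $\int_\Omega G_U(x, \cdot) \dd x$ satisfies (\ref{v1}) with $\cO = \cS$ for all rational directions. By (\ref{v7}) this function is affine, so $\cJ_\nu$ annihilates it. Consequently (\ref{v9}) is an equality for every $y$.

Let $G$ be the real or imaginary part of the Fourier coefficient of $G_U(\cdot, W)$ at a frequency $k' \neq 0$, and put $\vn = k'/|k'|$. The function $e^{2 \pi i k' \cdot x}$ is constant on each $\Sigma_y$. Hence
\begin{equation} \label{v10}
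\cJ_\nu(G) = 0 \quad \mbox{for every fan with direction}\ \vn .
\end{equation}
In particular $G$ has the form (\ref{v2}). Only one direction is available now, and we use the equality in (\ref{v10}) to show that $G$ is nevertheless affine.

\Step{2} Let $\cP$ be the space of polynomials in $\vu$ spanned by $1$, $|\vu|^2$, $u |\vu|^2$ and the components of $\vu$ and $u \vu$. For fixed $(\vr, p)$, all functions averaged in (\ref{m15}) belong to $\cP$. We claim that $G[\vr, \cdot, p] \in \cP$ as well.

By the symmetries (\ref{m16}), there is a simple fan for which $\nu_1$ has the given density $\vr$ and pressure $p$. Let $\vu^1, \dots, \vu^N$ be its velocities. Evaluation at these points is injective on $\cP$. Hence there are $\pi_j \in \cP$ such that $\pi = \sum_j \pi(\vu^j) \pi_j$ for all $\pi \in \cP$. For any $\vu$, the signed measure
\[
\delta_{[\vr, \vu, p]} - \sum_j \pi_j(\vu)\, \delta_{[\vr, \vu^j, p]}
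\]
annihilates $\cP$. Adding a small positive multiple of it to $\nu_1$ produces another fan. By (\ref{v10}) this measure annihilates $G$, which proves the claim.

We compare this with (\ref{v2}). As $1$, $\vr$, $p$ are linearly independent, both $c_0(\vw)$ and $c_1(\vw) + c_2(\vw) u + \frac12 c_3(\vw) u^2$ belong to $\cP$. Neither contains $u^3$, so the generator $u |\vu|^2$ does not occur. Thus $c_3$ is constant, $c_2$ is affine in $\vw$, and each of $c_0$, $c_1$ is affine in $\vw$ up to a multiple of $|\vw|^2$. Modulo an affine function of $W$, we are left with
\[
G = \vc{d}_1 \cdot \vw + \vc{d}_2 \cdot \vr u \vw + d_3 |\vw|^2 + d_4 \vr |\vw|^2, \qquad \vc{d}_1, \vc{d}_2 \perp \vn .
\]

\Step{3} Take a two-shock wave with $\vw = 0$ and $z_0 = (0, p)$. Consider the simple fans of Section \ref{M4} with $z = z_0$ and the stress $\varepsilon \mathbb{S}$, where $\mathbb{S}$ is a fixed positive definite matrix and $\mathbb{S} \vn = S_n \vn + \vc{r}$. We compute $\cJ_\nu(G)$ from (\ref{m24}), divide (\ref{v10}) by $\varepsilon$, and let $\varepsilon \to 0$:
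\[
\vc{r} \cdot \big[ (v_2 - v_1) \vc{d}_1 + (a v_1 + b v_2) \vc{d}_2 \big] + (\tr \mathbb{S} - S_n) \big[ (a v_1^2 + b v_2^2) d_3 + (a v_1 + b v_2) d_4 \big] = 0 .
\]
The pair $(\vc{r}, \tr \mathbb{S} - S_n)$ ranges over an open subset of $\vn^\perp \times \R$, so both brackets vanish. Waves with $v_1 = v_2 = v$ give $\vc{d}_2 = 0$ and $v d_3 + d_4 = 0$ for every $v > 0$. Thus $d_3 = d_4 = 0$. A wave with $v_1 \neq v_2$ then gives $\vc{d}_1 = 0$.

All Fourier coefficients of $G_U$ are therefore affine, and hence so is $G_U(x, \cdot)$ for every $x$. By density and continuity, this extends from smooth $U$ to all $U \in \cX$:
\[
G_U(x, W) = G^0_U(x) + \psi_U(x) \cdot W, \qquad \psi_U = (\psi^\vr_U, \psi^{\vm}_U, \psi^E_U).
\]
The map $U \mapsto \psi_U$ is continuous from $\cX$ to $C^2(\Omega)$. Integrating (\ref{v8}) along segments we obtain
\begin{equation} \label{v11}
\cF(U') - \cF(U) = \int_0^1 \!\! \int_\Omega \psi_{U + \sigma (U' - U)} \cdot (U' - U) \dd x \dd \sigma \quad \mbox{for all}\ U, U' \in \cX .
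\end{equation}

\subsubsection{Second and third order}

We return to the solutions $V$ and $\oU$. Let $\psi^t$ be the average of $\psi$ over the segment joining $\oU(t)$ and $V(t)$. Then $\psi^t \to \psi_{U^\delta}$ in $C^2(\Omega)$ as $t \to 0$. Write $\Psi^t(y)$ and $\Psi_U(y)$ for the integrals of $\psi^t$ and $\psi_U$ over $\Sigma_y$. By (\ref{v11}) and (\ref{m18}),
\begin{equation} \label{v12}
\cF(V(t)) - \cF(\oU(t)) = t \int_\R \Psi^t(y + t \xi) \cdot \Delta(\xi) \dd \xi + O(t^4).
\end{equation}
By (\ref{m17}), $\Delta$ has zero integral. The flux of mass is the momentum, so the same identities give
\begin{equation} \label{v13}
\int \xi \Delta \dd \xi = (0, \vc{M}, M_E), \qquad \vc{M} = \tfrac12 \cJ_\nu(\vr u \vu + p \vn), \qquad \int \xi^2 \Delta^\vr \dd \xi = \tfrac23 \vc{M} \cdot \vn,
\end{equation}
where $M_E \in \R$ and $\Delta^\vr$ is the first component of $\Delta$.

\Step{1} There is a fan for which both the normal and the tangential part of $\vc{M}$ are non-zero. To see this, take a symmetric collision: $\vw = 0$, $v_R = v_L$, $p_R = p_L$, $u_R = - u_L$, so that $z_0 = (0, p)$. Use a simple fan with $z = z_0$ and a small $\mathbb{S}$ such that $\vc{r} \neq 0$ and $\frac12 \tr \mathbb{S} > c_v S_n$. By (\ref{m19}) we have $\Pi \neq p$. Hence the mass flux $a = b = (\Pi - p_L)/u_L$ of the fan differs from the mass flux $a_0$ of the shocks.

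The two mixtures occupy an interval of length $2 (a v_L - u_L) > 0$, on which the momentum flux is $\Pi \vn + \vc{r}$. Outside it, the momentum flux is $(p_L + u_L^2/v_L) \vn$. Therefore
\[
\vc{M} = \frac{u_L}{v_L} \Big[ (a v_L - u_L)^2 - (a_0 v_L - u_L)^2 \Big] \vn + (a v_L - u_L)\, \vc{r},
\]
and both terms are non-zero.

\Step{2} Expanding (\ref{v12}), we get
\[
\cF(V(t)) - \cF(\oU(t)) = t^2\, \Psi_{U^\delta}'(y) \cdot (0, \vc{M}, M_E) + o(t^2).
\]
The coefficient must be non-negative, and we let $\delta \to 0$. We apply this to the images of the fan of Step 1 under (\ref{m16}) with $\alpha = \beta = 1$. These maps change $(\vc{M}, M_E)$ into $(\mathbb{O} \vc{M}, M_E + \vc{c} \cdot \mathbb{O} \vc{M})$. Thus
\[
(\Psi^{\vm}_U)'(y) \cdot \mathbb{O} \vc{M} + (\Psi^E_U)'(y) \big( M_E + \vc{c} \cdot \mathbb{O} \vc{M} \big) \geq 0 .
\]
Since $\vc{c}$ is arbitrary, $(\Psi^E_U)' = 0$. Minimizing over $\mathbb{O}$ we then find
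\[
(\vc{M} \cdot \vn)\, (\Psi^{\vm}_U)'(y) \cdot \vn \geq |\vc{M}_{\rm tan}|\, \big| (\Psi^{\vm}_U)'(y)_{\rm tan} \big| .
\]
The left-hand side has zero integral over a period in $y$, so both sides vanish. Hence $(\Psi^{\vm}_U)' = 0$.

This holds for every rational direction. All Fourier coefficients of $\psi^{\vm}_U$ and $\psi^E_U$ at non-zero frequencies therefore vanish, and these functions are constant in $x$. By continuity, the same is true for every $U \in \cX$.

\Step{3} Now only the first component contributes to (\ref{v12}). By (\ref{v13}),
\[
\cF(V(t)) - \cF(\oU(t)) = \frac{t^3}{3}\, (\vc{M} \cdot \vn)\, (\Psi^\vr_{U^\delta})''(y) + o(t^3).
\]
As before, $(\vc{M} \cdot \vn) (\Psi^\vr_U)''(y) \geq 0$ for all $y$. A periodic function that is convex or concave is constant. It follows that $\psi^\vr_U$ is constant in $x$ as well, first for smooth $U$ and then for all $U \in \cX$.

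Since every $\psi_U$ is constant in $x$, formula (\ref{v11}) gives $\cF(U') = \cF(U)$ whenever $U'$ and $U$ have the same integral. This completes the proof of our main result.

\begin{Theorem} \textbf{[Impossibility of variational selection]} \label{Tmain}
Let $d \geq 2$ and $c_v > 0$, and let $\cF$ be a regular functional in the sense of Definition \ref{Dreg}. Then exactly one of the following holds.
\begin{itemize}
\item $\cF(U)$ depends only on $\int_\Omega \vr \dd x$, $\int_\Omega \vm \dd x$ and $\int_\Omega E \dd x$.
\item There are a two-shock solution $\oU$ of the Euler system (\ref{i1}--\ref{i4}), an admissible weak solution $V$ with the same initial datum, and $\tau > 0$ such that
\[
\cF(V(t)) < \cF(\oU(t)) \quad \mbox{for a.a.}\ t \in (0, \tau).
\]
\end{itemize}
\end{Theorem}

\section{Conclusion}
\label{C}

Theorem \ref{Tmain} applies to $-\cF$ as well, so it excludes maximum principles along with minimum principles. It also excludes the successive use of several regular functionals, because the first one that distinguishes anything already rejects a classical solution. For local functionals the gain in Theorem \ref{Tloc} is linear in time, so every criterion based on the initial rate of change of such a functional fails too.

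On the whole space, with the Riemann datum $W_L$, $W_R$, the proof of Proposition \ref{Preal} gives a competitor for all $t > 0$ that is periodic in the tangential directions. The function $G = - \vr s$ is not of the form (\ref{v2}) in any box. Hence the failure of the entropy rate criterion, established in \cite{CFKM} for $c_v = \frac32$ and conjectured there for $1 \leq c_v \leq \frac32$, occurs for every $c_v > 0$ and for arbitrarily weak shocks.

Semiflow selections such as those in \cite{BFH}, \cite{FL} use exponentially discounted costs over an infinite horizon. The model case is
\[
I_\lambda(Y) = \int_0^\infty e^{- \lambda t} \int_\Omega \av{Y_{t,x}; G} \dd x \dd t .
\]

\begin{Corollary}
Let $G$, $\oU$, $V$, $c$, $\tau$ be as in Theorem \ref{Tloc}. Let $\mathcal{U}$ be a set of global measure-valued solutions with the datum of $\oU$. Suppose that $\mathcal{U}$ contains a solution $Y^V$ equal to $\delta_V$ on $(0, \tau)$, and that $| \int_\Omega \av{Y_{t,x}; G} \dd x | \leq C$ for all $Y \in \mathcal{U}$ and a.a. $t$. Then, for all large $\lambda$, no minimizer of $I_\lambda$ over $\mathcal{U}$ agrees with $\oU$ on $(0, \tau)$.
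\end{Corollary}

\begin{proof}
If $Y = \delta_{\oU}$ on $(0, \tau)$, then $I_\lambda(Y) - I_\lambda(Y^V) \geq c \int_0^\tau t e^{- \lambda t} \dd t - 2 C e^{- \lambda \tau}/\lambda$. This is positive for large $\lambda$.
\end{proof}

For dissipative measure-valued solutions, the first hypothesis follows, after decreasing $\tau$, from global existence and the continuation property, see \cite{BFH}. The second follows from the a priori bounds when $G$ is dominated by $1 + \vr + E + \vr |s|$. For $G = - \vr s$ the restriction on $\lambda$ disappears. Indeed, the scaling $[\vr, \vu, p](t,x) \mapsto [\vr, \beta \vu, \beta^2 p](\beta t, x)$ changes $s$ by a constant and turns $\lambda$ into $\lambda/\beta$, so a suitable datum exists for every $\lambda > 0$.

The result has limits. For nonlocal functionals we have compared solutions on short time intervals only. We say nothing about densities that violate Definition \ref{Dgrowth}, about functionals such as the total variation that are infinite on some bounded states, or about selection by vanishing viscosity. Within the regular functionals of the state, the answer is complete: no variational principle can extend the weak--strong uniqueness theorem of \cite{BF} from smooth solutions to classical solutions with shocks.

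\end{document}
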